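# The least order of a universal differential equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit a polynomial vector field of degree 8 on $\mathbb R^4$ and a quadratic form whose values along trajectories approximate every continuous function on $\mathbb R$, within any prescribed continuous error. We prove that this is impossible in dimension three. More generally, the analytic solutions of an algebraic differential equation of order three cannot approximate any nowhere differentiable function. The least order of a universal algebraic differential equation is therefore exactly four for analytic solutions. For $C^\infty$ solutions we show that it is exactly three.

## 1. Introduction

Call a family of functions $\mathbb R\to\mathbb R$ *universal* if, for all continuous $f:\mathbb R\to\mathbb R$ and $\varepsilon:\mathbb R\to(0,\infty)$, it contains a function $y$ with $|y(t)-f(t)|<\varepsilon(t)$ for all $t$. An *algebraic differential equation* (ADE) of order at most $k$ is an equation $P(t,y,y',\dots,y^{(k)})=0$, where $P$ is a nonzero real polynomial.

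### Previous results

- Rubel [13] found an ADE of order four whose $C^\infty$ solutions are universal. They are glued from flat pieces, and he asked whether the approximating solution can be unique for its initial data. Duffin [5] and Briggs [3] gave other fourth-order examples, with finitely smooth solutions. Elsner [7] used third-order equations, but his equation depends on the required accuracy.
- Boshernitzan [1] found an ADE of order seven whose analytic solutions are dense on compact intervals. Laczkovich and Ruzsa [10] obtained uniform approximation on all of $\mathbb R$ by analytic solutions of one ADE.
- Bournez and Pouly [2] constructed a polynomial vector field on $\mathbb R^d$ whose solutions have a universal family of first coordinates. They do not write it down, and estimate $d>300$.
- Couturier and Jacquet [4] constructed a smooth, non-algebraic equation of order three whose solutions are dense on a compact interval, and observed that order two is impossible.

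I know of no earlier lower bound beyond this last observation.

### New results

Let $z=a+ib$ and $w=c+id$ be complex variables, let $y$ be real, and let $\eta\in\{0,1\}$. Consider

$$
\begin{aligned}
z'&=\big(i(1+b^4)|z|^2+d\,|w|^2\big)\,z,\\
w'&=\big(i\,b(1+b^4)+d\big)\,|z|^2\,w-\eta,\\
y'&=2c .
\end{aligned}\tag{1}
$$

The first two equations define a polynomial vector field on $\mathbb R^4$ with integer coefficients.

**Theorem 1.** (a) For $\eta=1$, the functions $|z|^2-|w|^2$, taken along the solutions $\mathbb R\to\mathbb R^4$ of the first two equations, form a universal family.

(b) For $\eta=0$, the coordinates $y$ of the solutions $\mathbb R\to\mathbb R^5$ of (1) with $|z|=|w|>0$ form a universal family.

**Theorem 2.** A nowhere differentiable function on an interval is not a uniform limit of real-analytic solutions of any fixed ADE of order at most three.

In particular, such solutions are nowhere dense in $C[0,1]$. On the other hand, Rubel's question has a positive answer in his original order and form.

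**Theorem 3.** There is a nonzero polynomial $P$ with integer coefficients such that, for all $f$ and $\varepsilon$ as above, the equation
$$P(y',y'',y''',y'''')=0$$
has a real-analytic solution on $\mathbb R$ with $|y-f|<\varepsilon$. Moreover, for every $t_0$ outside a discrete set, $y$ is the only $C^\infty$ solution with the initial data $y(t_0),\dots,y''''(t_0)$.

Without analyticity, Rubel's order can be lowered by exactly one.

**Theorem 4.** There is an ADE $P(y',y'',y''')=0$ with integer coefficients whose $C^\infty$ solutions are universal. No ADE of order at most two has $C^2$ solutions dense in $C[0,1]$.

Suppose that $\xi'=V(t,\xi)$ is a polynomial system on $\mathbb R^3$ and $y=h(t,\xi)$ is a polynomial output. Then $t,y,y',y'',y'''$ are five polynomials in four variables, so they satisfy a fixed ADE. Theorems 1 and 2 therefore show that **the least dimension of a universal polynomial system with polynomial output is exactly four**.

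If the output must be a coordinate, as in [2], the least dimension is four or five. I do not decide which. I also do not address computability of the initial condition, which [2] proves for its system.

### Methods

System (1) samples a fast phase with a narrow kernel, an idea present in Boshernitzan's formula [1]. Here the samples also control the speed of the system. The analysis uses expanding curves, as in classical symbolic dynamics [11].

Theorem 2 is the harder result. We adapt the reduction of planar singularities [14, 12] to the presence of the slow variables $t,y$. We then use Dulac's expansions [6], with the bookkeeping of exponentials familiar from [9]. No finiteness theorem for limit cycles is used. The only deep result we cite is Hironaka's resolution theorem [8].

## 2. Proof of Theorem 1

Along (1) we have $(|z|^2-|w|^2)'=\eta y'$. We prove both parts at once by working on the invariant set $|z|^2-|w|^2=\eta y$. Put

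$$z=re^{i\theta},\quad w=\kappa re^{i\varphi},\quad \kappa=\sqrt{1-\eta y/r^2},\quad L=\log r,\quad K=\frac{r}{1+r^4\sin^4\theta}.$$

Since $\theta'=r^2(1+b^4)>0$, we can use $\theta$ as the independent variable:

$$
\begin{aligned}
L_\theta&=\kappa^3K\sin\varphi, &
\varphi_\theta&=r\sin\theta+\eta\kappa^{-1}r^{-4}K\sin\varphi,\\
y_\theta&=2\kappa r^{-2}K\cos\varphi, &
t_\theta&=r^{-3}K .
\end{aligned}\tag{2}
$$

A *front* of index $j$ and scale $R$ is a $C^1$ family of solutions of (2), parametrized by the value of $\varphi$ at $\theta=j\pi-R^{-3/5}$. This value ranges over a closed interval of length $2\pi$, and at this $\theta$ we require

$$|L-\log R|\le R^{-1/2},\qquad |\partial_\varphi(L,y,t)|\le R^{-1/2}.$$

Values "on the front" are taken at this $\theta$. All implied constants in this section are absolute.

**Lemma 5.** There are constants $R_0,C\ge1$ with the following property. Take a front of index $j$ and scale $R\ge R_0$ on which $|y|\le R$, and take signs $s_1,s_2\in\{\pm1\}$. Then the solutions in some closed subinterval of parameters form a front of index $j+1$. Between the two fronts, each of these solutions has $r\asymp R$ and variation $O(R^{-2})$ in $y$, and its total increments satisfy

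$$s_1\Delta L,\quad s_2R^2\Delta y,\quad R^3\Delta t\ \in\ [C^{-1},C].$$

*Proof.* Shifting $\theta$ by $j\pi$ changes at most the sign of the term $r\sin\theta$, which plays no role below. So take $j=0$, and put $\tau=R^{-3/5}$.

*A priori bounds.* We have $|b|/(1+b^4)<0.57$. As long as $|\kappa^3-1|\le0.05$ and $|\theta|\le\pi/4$,

$$b_\theta=r\Big(\cos\theta+\kappa^3\sin\varphi\,\frac{b}{1+b^4}\Big)\ge \frac r{10}.$$

Hence $\int K\,d\theta\le10\int_{\mathbb R}db/(1+b^4)$ on this range. The same holds for $|\theta-\pi|\le\pi/4$, and in between $K=O(r^{-3})$. Thus $r\asymp R$, the variation of $y$ is $O(R^{-2})$, and $\kappa=1+O(1/R)$. For large $R$, a continuity argument gives existence and these bounds on all of $[-\tau,\pi]$.

*Increments.* Restrict to a parameter interval of length $1/4$ on which $s_1\sin\varphi\ge1/2$ and $s_2\cos\varphi\ge1/2$. Let $R_+\asymp R$ be the value of $r$ at $\theta=\pi/2$ on the central solution of this interval. Put
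$$I_1=[-\tau,\tau],\qquad I_2=[\tau,\pi-R_+^{-3/5}].$$
Then
$$\int_{I_1}K\asymp1,\qquad \int_{I_1}r|\sin\theta|=O(R^{-1/5}),\qquad \int_{I_2}K=O(R^{-6/5}).\tag{3}$$
So $\varphi$ changes by $o(1)$ on $I_1$, and (2) gives the stated increments over $I_1\cup I_2$.

*Derivatives.* Let a dot denote differentiation in the parameter, and put $m=|\dot L|+|\dot\varphi|+|\dot y|$. Since $|\partial K/\partial L|\le3K$,

$$
\begin{aligned}
\dot L_\theta&=\kappa^3K\cos\varphi\;\dot\varphi+O(K)\,\dot L+O(R^{-2}K)\,\dot y,\\
\dot\varphi_\theta&=r\sin\theta\;\dot L+O(R^{-4}Km),\\
\dot y_\theta,\ \dot t_\theta&=O(R^{-2}Km).
\end{aligned}
$$

On $I_1$, Gronwall's inequality and (3) give $m=O(1)$, and hence $\dot\varphi=1+o(1)$. Initially $\dot L=o(1)$, so variation of constants gives $s_2\dot L(\tau)\asymp1$.

Let $M=\max_{I_2}|\dot L|$. On $I_2$ the last two lines give $m=O(RM)$. The first line then gives $\dot L-\dot L(\tau)=O(R^{-1/5}M)$. Therefore $\dot L=(1+o(1))\dot L(\tau)$ throughout $I_2$. At the end of $I_2$,
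$$|\dot\varphi|\asymp R,\qquad \dot L,\ \dot y,\ \dot t=O(1).$$

We can thus reparametrize by the final value of $\varphi$, on the interval of length $2\pi$ centred at its value on the central solution. There $\partial_\varphi(L,y,t)=O(1/R)$ and $L-\log R_+=O(1/R)$. This is a front of scale $R_+$. ∎

*Proof of Theorem 1.* We may assume that $f$ is $C^1$. Fix a small absolute constant $\delta_0$. Choose a positive 1-Lipschitz function $\delta<\min(\delta_0,\varepsilon)$ such that
$$|f(s)|+|f'(s)|\le1/\delta(t)\qquad\text{for }|s-t|\le1.$$
This is possible because every positive continuous $g$ has the positive 1-Lipschitz minorant $\inf_s(g(s)+|t-s|)$.

Put $A=L+6\log\delta(t)$ and $B=y-f(t)$. Fix $n$, and start with the front of index 0 on which $t=-n$, $y=f(-n)$ and $r=\delta(-n)^{-6}$. We construct successive fronts on which
$$|A|\le4C,\qquad |B|\le\delta(t)/2.\tag{4}$$

On such a front $R\asymp\delta^{-6}$, so Lemma 5 applies. Across the front, $t$ varies by $O(\delta^3)$, so $A$ and $B$ vary by $O(\delta^2)$. Choose $s_1,s_2$ opposite to the signs of $A,B$ on one member of the front. During the next step,
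$$\Delta A=\Delta L+O(\delta^{17}),\qquad \Delta B=\Delta y+O(\delta^{17}),\qquad |\Delta y|\asymp\delta^{12},\qquad \Delta\delta=O(\delta^{18}).$$

Consider any surviving member. If $|A|\ge2C$, then $|A|$ decreases; otherwise it stays below $4C$. If $|B|\ge\delta/4$, then $|B|$ decreases by more than $|\Delta\delta|$; otherwise it stays below $\delta/4+O(\delta^{12})$. So (4) persists.

The nested parameter intervals have a common point. Along the corresponding solution $t\to\infty$, because each step lasts $\asymp\delta(t)^{18}$. We obtain a solution of (1) on $[-n,\infty)$ with
$$|y-f|\le\delta,\qquad |z|\asymp|w|\asymp\delta^{-6}.$$
These bounds do not depend on $n$. By the Arzelà–Ascoli theorem, a subsequence converges as $n\to\infty$ to a solution on $\mathbb R$ with the same bounds. ∎

## 3. Theorem 2: reduction of singularities

Throughout Sections 3–5, suppose that analytic solutions $y_n$ of an ADE of order at most three converge uniformly, on a bounded open interval $I$, to a nowhere differentiable function $f$. We shall derive a contradiction.

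### 3.1. Conventions

We use three properties of $f$.

**(N1)** No function $f(t)-pt$, with $p\in\mathbb R$, is monotone on an interval, by Lebesgue's differentiation theorem. In particular, the maximal length of an interval on which $y_n$ is monotone tends to 0.

**(N2)** The graph of $f$ contains no nonconstant analytic arc.

**(N3)** If a disc $U$ meets the graph, no nonzero analytic function on $U$ vanishes on all of the graph in $U$. Otherwise some derivative $g$ of that function would vanish there while $\nabla g$ does not. Part of the graph would then lie in a smooth analytic curve, contrary to (N2).

Write $x=(t,y)$. We work over a disc $U$ in the $x$-plane centred on the graph. To *shrink* is to replace $U$ by a smaller such disc, possibly with another centre. By (N3), shrinking makes each of finitely many analytic functions identically zero or nowhere zero.

Similarly, a proper analytic subset of a circle bundle over $U$ becomes, after shrinking, a finite disjoint union of analytic sections with constant multiplicities. To see this, apply Weierstrass preparation along a fibre not contained in the subset, and apply (N3) to the discriminants.

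Statements about $y_n$ refer to large $n$ and to times in a compact interval $J$ over which the graph lies in $U$. A *unit* is a nowhere vanishing analytic function.

### 3.2. A phase space with compact fibres

Take a nonprincipal ultrapower of the differential field of real meromorphic functions on $I$. Let $\mathbb F$ be the differential subfield generated over $\mathbb R$ by $t$ and $y=(y_n)$, and let $\partial$ be its derivation.

Some $y^{(k)}$ with $k\le3$ is algebraic over $t$ and the preceding derivatives. Differentiating its minimal polynomial shows that $\mathbb F$ is a finitely generated field of transcendence degree at most four. Adjoining constants from the ultrapower of $\mathbb R$, we make the degree exactly four. By (N1) and (N3), $\partial y\ne0$ and $t,y$ are algebraically independent.

By Hironaka's theorem, $\mathbb F$ has a smooth projective model over $\mathbb R$ with the following properties. The map $\pi=(t,y)$ is a morphism to $\mathbb P^1\times\mathbb P^1$. There is a simple normal crossings divisor $D$ outside which $t$, $y$ and $\partial$ are regular and $\partial y\neq0$.

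For ultrafilter-almost all $n$, the ratios of projective coordinates evaluate to meromorphic functions on $I$ satisfying the equations of the model. After clearing poles, they define an analytic curve $\gamma_n$ in its real locus. This curve is not contained in $D$, satisfies $\pi\gamma_n(t)=(t,y_n(t))$, and is an integral curve of $\partial$ outside $D$. We keep only these $n$.

By generic smoothness and (N3), we can choose $U$ so that every real point over $U$ has analytic coordinates $(x,u,v)$ in which $D$ is empty, or $\{u=0\}$, or $\{uv=0\}$. Points on exactly one component of $D$ are *free*. Points on two components are *corners*.

We shall blow up sections of $\pi$ contained in $D$, replacing $D$ by its total transform and lifting the curves $\gamma_n$. The map $\pi$ remains proper.

Multiplying $\partial$ by integer powers of the local equations of $D$, we obtain a vector field

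$$V=X\cdot\partial_x+\alpha u\,\partial_u+B\,\partial_v\quad\text{(free point)},$$
$$V=X\cdot\partial_x+\alpha u\,\partial_u+\beta v\,\partial_v\quad\text{(corner)}.$$

We normalize it so that the coefficient vector, $(X,\alpha,B)$ or $(X,\alpha,\beta)$, is analytic and does not vanish identically on a component of $D$. Each entry of $X=(X_1,X_2)=(Vt,Vy)$ is a unit times a monomial in the equations of $D$. We have
$$V(\gamma_n)=X_1(\gamma_n)\,\gamma_n'.\tag{5}$$
In particular, **$y_n$ is monotone while $\gamma_n$ stays in one chart and avoids $D$.**

### 3.3. Normal forms

**Proposition 6.** After shrinking and finitely many blow-ups, there is a finite disjoint union $Z\subset D$ of sections with the following properties.

Outside $Z$, the foliation is locally generated by a nonvanishing analytic field $W$, equal to $V$ or to $V$ divided by an equation of a component of $D$. Each component of $D$ is either invariant or everywhere transverse to $W$.

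Near each section in $Z$, the field $V$ vanishes only on that section. In suitable coordinates, and up to a unit, it has one of two forms.

**(F)** $D=\{u=0\}$ and
$$V=X\cdot\partial_x+\alpha u\,\partial_u+(-v+O(u))\,\partial_v .$$
Here $X=O(u)$ and $X_1=u^a\cdot\text{unit}$. Either $\alpha>0$, or $\alpha=u^k\cdot\text{unit}$ with $1\le k<a$, or $\alpha=O(u^a)$.

**(C)** $D=\{uv=0\}$ and
$$V=X\cdot\partial_x+\alpha u\,\partial_u-v\,\partial_v .$$
Either $\alpha(x,u,0)\equiv0$, or $\alpha=u^kA$ with $k\ge0$ and $A$ a unit. Moreover, $-\alpha(x,0,0)$ is never a positive integer or the reciprocal of one.

*Proof.* **Step 1: corners.** Call a corner *good* if $(X,\alpha,\beta)\ne0$ there. Consider the Newton polygon of this vector-valued series in $u,v$, and shrink so that its vertex coefficients do not vanish.

Finitely many blow-ups of corners refine the normal fan of the polygon. At each new corner, the series becomes a monomial times a nonvanishing vector. Monomial changes of coordinates act on $(\alpha,\beta)$ by invertible matrices. So all corners become good.

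**Step 2: free points.** At a free point with $X=0$, the vector $X$ vanishes on the whole component. Define the *height* of such a point by
$$H=\min\big(1+\operatorname{ord}_v\alpha|_{u=0},\ \operatorname{ord}_vB|_{u=0}\big).$$
It does not depend on the coordinates. After shrinking, the points with $H\ge2$ form finitely many sections, each of constant finite height. We show how to replace one of them by points of smaller height and good corners.

Take the section to be $u=v=0$, and put $F=(vX,v\alpha,B)$. The Newton polygon of $F$ has the vertex $(0,H)$. The monomial $u^av$ occurs in $F$, where $X_1=u^a\cdot\text{unit}$. Hence
$$\sigma=\min\{\,i/(H-j):\ u^iv^j\text{ occurs in }F,\ j<H\,\}$$
lies in the finite set $(0,a]\cap\frac1{H!}\mathbb Z$.

Perform the blow-ups of Step 1 for $F$, temporarily treating $\{v=0\}$ as a component of $D$. The new true corners are good. Where the strict transform of $\{v=0\}$ meets the exceptional divisor, either $X\ne0$ or the height is at most 1, because $v^2$ does not divide $F$.

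Any other new point lies on an exceptional component $E$ along which $u,v$ vanish to coprime orders $p,q\ge1$. It lies at a nonzero finite value of the coordinate $\omega=v^p/u^q$. We need only consider components on which the new $X$ vanishes.

On such a component, the face of $F$ for the weights $(p,q)$ is a monomial times a polynomial vector $(0,P_\alpha(\omega),P_B(\omega))$. Up to units, the new coefficients $\hat\alpha,\hat B$ on $E$ are independent linear combinations of $P_\alpha$ and $P_B$, and $\hat B$ is proportional to $pP_B-qP_\alpha$.

The exponents of $v$ on the face are congruent modulo $p$. They lie in $[1,H]$ for $P_\alpha$ and in $[0,H]$ for $P_B$. At a point of new height $\hat H$, both polynomials vanish to order at least $\hat H-1$. If $P_\alpha=0$, then $P_B$ vanishes to order at least $\hat H$. Therefore
$$\hat H\le1+\frac{H-1}p\quad\text{if }P_\alpha\ne0,\qquad \hat H\le \frac Hp\quad\text{if }P_\alpha=0.$$

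Thus $\hat H\le H$. Equality forces $p=1$, and forces the face to contain $(0,H)$ and another point, so that $q=\sigma$.

Suppose equality holds along a section $\omega=\phi(x)$. Discard the blow-ups just made, and replace $v$ by $\tilde v=v-\phi(x)u^q$. The new series $\tilde F$ still has order at least $qH$ for the weights $(1,q)$. With $\tilde\omega=\omega-\phi(x)$, its part of weight $qH$ is
$$u^{qH}\big(0,\ \tilde\omega\hat\alpha,\ \hat B+q\tilde\omega\hat\alpha\big)\big|_E .$$
This vanishes to order $H$ at $\tilde\omega=0$, so it involves only the monomial $\tilde v^H$. Hence $\sigma$ has increased. That can happen only finitely often, after which the blow-ups lower the height.

By induction, we may assume that all heights are at most 1 and all corners are good.

**Step 3: final forms.** If $V$ vanishes identically on a component $\{u=0\}$, then $\alpha\neq0$ at all its points, so $W=V/u$ is analytic and transverse to it. After shrinking, the zeros of $V$ off such components form finitely many sections. These make up $Z$.

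At a free point of $Z$, put $\beta=\partial_vB$. At every point of $Z$ we then have $(\alpha,\beta)\ne(0,0)$. The following blow-ups keep all corners good and all heights at most 1.

Blowing up a free section with pair $(\alpha,\beta)$ creates a corner with pair $(\alpha-\beta,\beta)$. On the rest of the exceptional component, $V$ restricts to $((\beta-\alpha)v+c(x))\partial_v$ for some function $c$. After shrinking, there are two cases. If $\beta\equiv\alpha$, no free section of $Z$ remains. Otherwise there is exactly one, with pair $(\alpha,\beta-\alpha)$, and in coordinates centred on it $B=(\beta-\alpha)v+O(u)$.

We iterate this. If $\alpha\ne0$ on the section, either the section disappears or the two entries acquire opposite signs. If $\alpha\equiv0$ on the section, then after $a$ iterations the old coordinate $v$ is a polynomial in $u$, with coefficients depending on $x$, plus $O(u^a)$. Thus $\alpha=\alpha_0(x,u)+O(u^a)$. In both cases, shrinking and dividing by a unit gives (F).

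Blowing up a corner of $Z$ creates corners with pairs $(\alpha,\beta-\alpha)$ and $(\alpha-\beta,\beta)$, and no free points of $Z$. If $\alpha\equiv\beta$ on the section, the exceptional component is transverse. So finitely many blow-ups remove all corners at which a ratio of the two entries is a constant positive integer. Nonconstant ratios avoid the positive integers after shrinking.

Finally, suppose that one entry vanishes, say $\alpha$, and that $\alpha(x,u,0)\not\equiv0$. After shrinking, $\alpha(x,u,0)=u^k\cdot\text{unit}$. Then $k+1$ blow-ups replace $v$ by $u^{k+1}v$ and give $\alpha=u^k\cdot\text{unit}$. The other corners created have entries of opposite signs. This gives (C). ∎

## 4. Where the curves can go

Let $\Omega$ be the set of points over $U$ that are limits of sequences $\gamma_{n_k}(t_k)$ with $n_k\to\infty$.

**Lemma 7.** The local $W$-orbit through a point of $\Omega\setminus Z$ lies in a fibre of $\pi$. It also lies in an invariant component of $D$ on which $X\equiv0$. In particular, $\Omega\subset D$.

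*Proof.* The $\gamma_n$ are immersed curves tangent to $W$. So a subsequence of them crosses a small flow box along orbits converging to the given one. The projection of that orbit therefore lies in the graph of $f$, and is constant by (N2).

Thus $Wt=Wy=0$ on the orbit, so it lies in a component of $D$. That component is not transverse, hence is invariant. The entries of $X$ are monomials times units, so they vanish on all of it. ∎

The next lemma is where analyticity is essential.

**Lemma 8.** For large $n$, the curves $\gamma_n$ avoid a fixed neighbourhood of each section of type (F).

*Proof.* Choose a box $|u|\le\delta'$, $|v|\le\delta$ with $\delta'\ll\delta$, so that $V$ points inward on the sides $|v|=\delta$. By Lemma 7, $\gamma_n$ avoids the sides $|u|=\delta'$ for large $n$.

Suppose $\gamma_n$ enters the box. Follow it from a point with $u\neq0$ in the direction of $V$. Until it meets $\{u=0\}$, it cannot leave the box and $y_n$ is monotone. By (N1) it must meet $\{u=0\}$, say at time $t_1$. This excludes the case $\alpha>0$, in which $|u|$ increases.

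By (5), $v=0$ at time $t_1$. Let $m$ be the order of vanishing of $u\circ\gamma_n$ there. Then $\alpha=X_1u'/u$ vanishes along $\gamma_n$ to order exactly $ma-1$. Consequently $\alpha=u^k\cdot\text{unit}$ with $mk=ma-1$, so $m=1$ and $a=k+1$. Also $X_1$ divides $X_2$, because $y_n'(t_1)$ is finite.

Using $u$ as the independent variable, the germ of $\gamma_n$ at $t_1$ is a holomorphic solution of
$$\frac{dx}{du}=G(x,u,v),\qquad u^{k+1}\frac{dv}{du}=\kappa(x,u,v)\,v+O(u),\qquad v(0)=0.\tag{6}$$
Here $G$ is holomorphic, and $\kappa$ and $G_1=dt/du$ are units. Work in a complex polydisc about $\gamma_n(t_1)$, of radius independent of $n$, on which $|\arg(s\kappa)|<\pi/8$ for a fixed sign $s$.

Put $\zeta=u^{-k}$ and $e=(-s+i)/\sqrt2$. For $\zeta_0>0$, continue the germ along the ray $\zeta=\zeta_0-\sigma e$, as $\sigma$ increases from $-\infty$ to 0, using the principal branch of $u=\zeta^{-1/k}$. On this ray, both $\sup|u|$ and $\int|du|$ are $O(\zeta_0^{-1/k})$. Moreover,
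$$\frac{dv}{d\sigma}=\frac ek\big(\kappa v+O(u)\big),\qquad \operatorname{Re}(e\kappa)\le-c<0.$$
It follows that $v$ and $x-x(0)$ remain $O(\zeta_0^{-1/k})$.

Thus the continuation exists and stays in the polydisc for all $\zeta_0\ge\zeta_1$, where $\zeta_1$ is **independent of $n$**. These rays fill a sector, on which we obtain a holomorphic solution. For sufficiently large $\zeta_0$, the whole ray lies in the domain of the germ. So the germ continues analytically along the real segment $0\le u\le\zeta_1^{-1/k}$, inside the chart.

Since $dt/du$ is a unit, this segment covers a time interval of length bounded below. By the identity theorem the continuation is $\gamma_n$. Hence $y_n$ is monotone on that interval, contradicting (N1). ∎

Around each section of type (C) take a small box, rescaled to $|u|,|v|\le1$, so that all coefficients are holomorphic for $|u|,|v|<2$.

**Lemma 9.** The curves $\gamma_n$ do not meet $D$ in such a box, and each visit lasts time $o(1)$. Suppose a quadrant of the box is visited for infinitely many $n$, and change signs so that it is $u,v>0$. Then
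$$\alpha=u^kA\ \text{ with }A>0,\qquad X=O(uv).$$
Each visit joins the side $v=1$, at a point with $u=o(1)$, to the side $u=1$, at a point with $v=o(1)$.

*Proof.* Away from the corner, $D$ is invariant and $V\ne0$, so $\gamma_n$ cannot meet $D$ there.

Suppose it meets the corner, with $u,v$ vanishing to orders $m,m'$. By (5), $X_1v'/v=-1$, so $X_1\circ\gamma_n$ has a simple zero. As $X_1$ is a monomial times a unit, $m=1$ or $m'=1$. But $X_1u'/u=\alpha$ gives $-\alpha(x,0,0)=m/m'$, which (C) excludes.

So $y_n$ is monotone during a visit, and the visit lasts time $o(1)$ by (N1). In the direction of $V$, the curve must leave through $u=1$. By Lemma 7, the exit points accumulate on $\{v=0\}$, and $X$ vanishes on that component. Since $V\neq0$ there, $\alpha(x,u,0)\not\equiv0$. Thus $\alpha=u^kA$, and $A>0$ because the curve exits.

In the opposite direction the curve must leave through $v=1$. Lemma 7 then gives $X=0$ on $\{u=0\}$. ∎

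## 5. Return maps and the end of the proof

### 5.1. Dulac expansions

A *Dulac sum* is a finite sum
$$\sum_j c_j(x)\,\ell^{k_j}e^{-\mu_j(x)\ell},$$
where the $k_j$ are nonnegative integers, $c_j$ and $\mu_j$ are analytic, and $\mu_j>0$.

We consider passages of $\gamma_n$ between two hypersurfaces. The endpoints will have coordinates $(x,\ell)$ and $(\bar x,\bar\ell)$, with $\ell,\bar\ell\to\infty$ and $\bar x-x\to0$ uniformly as $n\to\infty$. We call the passage *of Dulac type* if there are analytic functions $\lambda>0$ and $\nu$ such that, for every $N$, after shrinking,
$$\bar x=x+R_1(x,\ell)+O(e^{-N\ell}),\qquad \bar\ell=\lambda(x)\ell+\nu(x)+R_2(x,\ell)+O(e^{-N\ell}),\tag{7}$$
where $R_1,R_2$ are Dulac sums depending on $N$.

**Lemma 10.** Compositions and inverses of passages of Dulac type are of Dulac type. If $(x,\ell)\to(\bar x,\bar\ell)$ is of Dulac type, so is $(x,\log\ell)\to(\bar x,\log\bar\ell)$.

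*Proof.* Dulac sums are closed under products, and each is $O(e^{-c\ell})$ for some $c>0$. By Taylor's formula, for analytic $g$ the difference $g(\bar x)-g(x)$ is a Dulac sum up to $O(e^{-N\ell})$. Likewise,
$$e^{-\mu(\bar x)\bar\ell}=e^{-\mu(x)(\lambda(x)\ell+\nu(x))}\,e^{-\rho},$$
where $\rho$ is a Dulac sum up to $O(\ell e^{-N\ell})$. Expanding $e^{-\rho}$ proves the claim for compositions.

For inverses, write (7), up to its errors, as
$$x=\bar x-R_1(x,\ell),\qquad \ell=\frac{\bar\ell-\nu(x)-R_2(x,\ell)}{\lambda(x)}.$$
Start from the approximations $\bar x$ and $(\bar\ell-\nu(\bar x))/\lambda(\bar x)$, and substitute alternately into these two formulas. Each round multiplies the error by $O(e^{-c\bar\ell})$, for a fixed $c>0$, until it reaches $O(\ell e^{-N\ell})$. In both operations, the order $N$ is at worst multiplied by a positive constant depending only on the functions $\lambda$.

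For the last claim put $h=\log\ell$. Up to errors $O(e^{-Nh})$ for every $N$, we have $\bar x=x$ and
$$\log\bar\ell=h+\log\lambda+\log(1+\nu e^{-h}/\lambda).$$
Expand the last logarithm. ∎

**Lemma 11.** Consider a visit as in Lemma 9, from $(x,u,v)=(x,e^{-\ell},1)$ to $(\bar x,1,e^{-\bar\ell})$. If $k=0$, then $(x,\ell)\to(\bar x,\bar\ell)$ is of Dulac type. If $k\ge1$, then $(x,\ell)\to(\bar x,\log\bar\ell)$ is of Dulac type.

*Proof.* *Approximate first integrals.* Fix $N$. Write $\alpha(x,0,v)=\lambda(x)+v\,\partial_vg$, with $g$ analytic and $g(x,0)=0$. Shrink so that, for each $1\le i<N$, the function $i\lambda$ is constant or never an integer.

Let $\mathcal R$ be the ring of polynomials in $\log v$ whose coefficients are analytic in $x$ and holomorphic in $|v|<2$. The operator
$$T_i=i\,\alpha(x,0,v)-v\partial_v$$
is surjective on $\mathcal R$. Indeed, conjugation by $e^{ig}$ turns it into $i\lambda-v\partial_v$. On $v^j$ times polynomials in $\log v$, this acts as $i\lambda-j-\partial/\partial(\log v)$. If $i\lambda\equiv j$, we solve by integrating in $\log v$. Otherwise the operator is invertible, and on polynomials of bounded degree its inverse is bounded uniformly in $j$. So the resulting series converge.

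Because $X=O(u)$, for $F\in\mathcal R$ the function $V(u^iF)$ equals $u^iT_iF$ plus terms of higher order in $u$. Solving successively in powers of $u$, we obtain
$$\Phi=x+\sum_{i=1}^{N-1}u^i\Phi_i,\qquad \Psi=-\log u-\lambda\log v-g+\sum_{i=1}^{N-1}u^i\Psi_i,$$
with coefficients in $\mathcal R$, such that for some $M$
$$V\Phi,\ V\Psi=O\big(u^N(1+|\log v|)^M\big).\tag{8}$$

Along the visit $u$ increases, and the elapsed $V$-time is $-\log v$. At the entry point, $(\Phi,\Psi)$ has the form (7) as a function of $(x,\ell)$.

*The case $k=0$.* Stop at the point $(x_*,u,v)$ where $u=v=e^{-m}$. Since $\alpha$ is positive and bounded, $c\ell\le m\le\ell$ with $c>0$ independent of $N$. By (8), $\Phi$ and $\Psi$ have changed by $O(m^{M+1}e^{-Nm})$.

At this point $(\Phi,\Psi)$ has the form (7) as a function of $(x_*,m)$, with leading part $(x_*,(1+\lambda)m)$. Invert this relation as in Lemma 10. As $N$ is arbitrary, $(x,\ell)\to(x_*,m)$ is of Dulac type.

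The same argument applies to $-V/\alpha$ with $u,v$ exchanged. It shows that $(\bar x,\bar\ell)\to(x_*,m)$ is of Dulac type. Lemma 10 completes this case.

*The case $k\ge1$.* Now $\lambda=g=0$. Stop at the point $(x_*,u,v)$ where $v=u^N$, and write $u=e^{-m}$ there. The elapsed time is $Nm$, and $\alpha=O(e^{-m})$ so far. Hence $m=\ell+O(1)$. As before, (8) gives expansions (7) for $(x_*,m)$, with leading part $(x,\ell)$ and error $O(e^{-(N-1)\ell})$.

During the rest of the visit, the integral of $v$ with respect to $V$-time is at most $e^{-Nm}$. Thus $\bar x=x_*+O(e^{-Nm})$. Put
$$\Theta(x,u)=\int_u^1\frac{ds}{s^{k+1}A(x,s,0)} .$$
Then $V\Theta=-1+O(vu^{-k})$. Integrating gives
$$\bar\ell=Nm+\Theta(x_*,e^{-m})+O(e^{-(N-k)m}).$$

The function $\Theta$ is $u^{-k}$ times an analytic function with value $1/(kA(x,0,0))$ at $u=0$, plus a term $c(x)\log u$. Therefore
$$\log\bar\ell=km-\log\big(kA(x_*,0,0)\big)+R(x_*,m)+O(e^{-Nm}),$$
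with $R$ a Dulac sum. Substitute the expansions of $x_*$ and $m$. ∎

### 5.2. The itinerary is periodic

Let $\Gamma$ be the union of the invariant components of $D$ on which $X\equiv0$. By Lemmas 7–9, $\Omega\subset\Gamma$. Since $\pi$ is proper, the curves $\gamma_n|_J$ approach $\Gamma$ uniformly. Two components of $\Gamma$ can meet only in $Z$.

Fix a point $x_0\in U$ on the graph. The set $(\Gamma\setminus Z)\cap\pi^{-1}(x_0)$ has finitely many components, which we call *edges*. Each edge is a single $W$-orbit. It is a circle or an arc with ends in $Z$.

At a free point of each edge, choose a small transverse hypersurface with coordinates $(x,s)$, where $s=0$ on $D$. Put $\ell=-\log|s|$. Take the boxes of Section 4 small enough to miss these transversals, and shrink $U$ around $x_0$. A *gate* consists of a transversal, a sign of $s$, and a direction of crossing. There are finitely many gates.

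Along a compact part of an edge, the passage between transversals is analytic and has the form
$$\bar x=x+O(s),\qquad \bar s=s\cdot\text{unit}.$$
It is therefore of Dulac type, and takes time $o(1)$.

After crossing a gate, $\gamma_n$ follows its edge. It either returns to the same transversal or reaches a box. By Lemmas 8 and 9, this box is of type (C), and the curve leaves along the other edge bounding the quadrant it entered. It then reaches the transversal of that edge.

So each gate that is used determines the next one, and each step takes time $o(1)$. For the same reasons, a gate is reached within time $o(1)$ from any point of the curve. Steps have length bounded below, so their times do not accumulate on a given $\gamma_n$.

Passing to a subsequence, we conclude that the curves $\gamma_n$ run repeatedly through one fixed cycle of gates. The circuits have duration $o(1)$ and cover $J$ up to $o(1)$.

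### 5.3. The contradiction

By Lemmas 10 and 11, each step of the cycle is of Dulac type in one of the following senses. We assign it the indicated weight:

$$(x,\ell)\to(\bar x,\bar\ell):\ 0,\qquad (x,\ell)\to(\bar x,\log\bar\ell):\ +1,\qquad (x,\log\ell)\to(\bar x,\bar\ell):\ -1.$$

Let $d$ be the total weight. If $d<0$, follow the cycle backward, so that $d\ge0$. Choose the initial gate so that all partial sums of the weights are nonnegative; start where a partial sum is smallest.

At a gate with partial sum $j$, use the $j$-fold logarithm $\log_j\ell$ as coordinate. By Lemma 10, every step is then of Dulac type. Hence so is the full circuit
$$(x,\ell)\to(\bar x,\log_d\bar\ell).$$

**If $d>0$,** then $\bar\ell\ge\ell+1$ and $|\bar t-t|=O(e^{-c\ell})$ for some $c>0$. The total duration of all circuits is then $o(1)$. This is impossible, since they cover $J$ up to $o(1)$.

**If $d=0$,** write $X_1=s^a\cdot\text{unit}$ at the initial gate. Crossing a fixed flow box there takes time at least $c|s|^a$, so
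$$\bar t-t\ge c\,e^{-a\ell}.\tag{9}$$
By (7),
$$\bar y-y=\sum_jc_j(x)\ell^{k_j}e^{-\mu_j(x)\ell}+O(e^{-(a+1)\ell}).$$
Collect like terms and discard zero ones. Shrink so that no $c_j$ vanishes, and each of the functions $\mu_i-\mu_j$ and $\mu_j-a$ is identically zero or nowhere zero.

If some $\mu_j\le a$, one term dominates, and $\bar y-y$ has a fixed sign. Otherwise (9) gives $|\bar y-y|\le\bar t-t$. In either case, for a fixed choice of sign, $t\pm y_n(t)$ is nondecreasing along the successive return times.

These times become dense as $n\to\infty$. Hence $t\pm f(t)$ is nondecreasing on an interval, contradicting (N1). This proves Theorem 2. ∎

## 6. Proof of Theorem 3

Take $\eta=0$ in (1), and write $\xi=(z,w)$. Then $y^{(k)}=F_k(\xi)$ for $k\geq1$, where the $F_k$ are polynomials with integer coefficients. The cone $\mathcal C=\{|z|^2=|w|^2\}$ is irreducible of dimension three, and is smooth away from 0. By Theorems 1(b) and 2, the entries of $F=(F_1,F_2,F_3)$ are algebraically independent on $\mathcal C$.

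Let $P$ be an irreducible integer polynomial with $P(F,F_4)=0$ on $\mathcal C$. Let $S$ be its derivative in the last variable, evaluated at $(F,F_4)$. Let $\Delta$ be the Jacobian determinant of $(|z|^2-|w|^2,F)$.

Neither $S$ nor $\Delta$ vanishes identically on $\mathcal C$. So $\mathcal C\cap\{S\Delta=0\}$ has dimension at most two, and trajectories contained in it satisfy one fixed ADE $P_0(y',y'',y''')=0$.

Replace $f$ by a nearby nowhere differentiable function and decrease $\varepsilon$. By Theorem 2, we can ensure that the approximant $y$ given by Theorem 1(b) does not satisfy $P_0=0$. Then $S\Delta$ has only isolated zeros, each of finite order, along its trajectory $\xi(t)$.

Let $t_0$ be any other time, and let $\tilde y$ be a $C^\infty$ solution of $P=0$ with the same initial data at $t_0$. The implicit function theorem and Picard's theorem give $\tilde y=y$ near $t_0$. Suppose the interval of agreement has an endpoint $t_1$ inside the domain of $\tilde y$. Then $\tilde y-y$ is flat at $t_1$.

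For $t\ne t_1$ close to $t_1$, we have $|S(\xi(t))|,|\Delta(\xi(t))|\ge|t-t_1|^k$ for some $k$. By the quantitative inverse function theorem, $F|_{\mathcal C}$ has a local inverse near $\xi(t)$, defined on the ball of radius $|t-t_1|^{2k+2}$ about $F(\xi(t))$, with derivative $O(|t-t_1|^{-k})$. So for these $t$ there is a smooth curve $\tilde\xi(t)\in\mathcal C$ with
$$F(\tilde\xi)=(\tilde y',\tilde y'',\tilde y'''),\qquad \tilde\xi-\xi=O(|t-t_1|^N)\quad\text{for every }N.$$

Both $\tilde y''''$ and $F_4(\tilde\xi)$ are roots of $P(F(\tilde\xi),\cdot)$, and both differ from $y''''$ by $O(|t-t_1|^N)$ for every $N$. By the lower bound on $S$, this polynomial is strictly monotone on an interval containing both roots. So they are equal.

It follows that $\tilde\xi'$ and the vector field (1) have the same image under $d(F|_{\mathcal C})$. Hence $\tilde\xi$ solves the first two equations of (1). It tends to $\xi(t_1)$ as $t\to t_1$, so $\tilde\xi=\xi$. Thus $\tilde y=y$ beyond $t_1$, a contradiction. ∎

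## 7. Proof of Theorem 4

*Order three suffices.* Put $\sigma=1-\tau^2$ and consider the planar rational system
$$\frac{d\tau}{dt}=1+\sigma^3p^2,\qquad \frac{dp}{d\tau}=-\frac{2\tau p}{\sigma^2}.$$
The functions $p$, $dp/dt$ and $d^2p/dt^2$ lie in $\mathbb Q(\tau,p)$, so they satisfy a nonzero integer polynomial $P$.

The solutions with $|\tau|<1$ are $p=Ce^{-1/\sigma}$. Extended by zero, they are $C^\infty$ bump functions of $t$, and they satisfy $P=0$ everywhere by continuity. Their primitives are monotone steps solving $P(y',y'',y''')=0$. As in [13], such steps can be joined by constant pieces.

For large $C>0$, put $s=1/\sigma$ and $q=Cs^{-3/2}e^{-s}$, and define $s_0$ by $q(s_0)=1$. We have $1\le-d\log q/ds\le5/2$. So the height and the duration of a step are
$$h=\int_1^\infty\frac{q}{1+q^2}\,\frac{ds}{\sqrt{s-1}}\asymp s_0^{-1/2},\qquad T=\int_1^\infty\frac1{1+q^2}\,\frac{ds}{s^{3/2}\sqrt{s-1}}=O(s_0^{-1}).$$
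By continuity, every small height $h$ occurs, with duration $O(h^2)$. Negative $C$ gives descending steps. Using many equal steps, we can therefore make any prescribed monotone change in an arbitrarily short time.

Choose a locally finite partition $(t_i)$ of $\mathbb R$ such that, on each piece, the oscillation of $f$ is less than the minimum of $\varepsilon$. Join $f(t_i)$ to $f(t_{i+1})$ by a monotone staircase within that piece. This gives $|y-f|<\varepsilon$.

*Order two does not suffice.* Suppose $C^2$ solutions $y_n$ of $P(t,y,y',y'')=0$ converge uniformly to a nowhere differentiable $f$. By (N3), the leading coefficient of $P$ in $y''$ is nonzero at some point $(t_0,f(t_0),p_0)$. So $y_n''$ is uniformly bounded whenever $(t,y_n,y_n')$ is near this point.

By (N1), there are times $t_n\to t_0$ with $y_n'(t_n)=p_0$. Hence $y_n'$ stays bounded on a fixed interval about $t_0$. Then $f$ is Lipschitz there, a contradiction. ∎

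## References

1. M. Boshernitzan, *Universal formulae and universal differential equations*, Ann. of Math. 124 (1986), 273–291.
2. O. Bournez and A. Pouly, *A universal ordinary differential equation*, Log. Methods Comput. Sci. 16(1) (2020), paper 28; arXiv:1702.08328.
3. K. Briggs, *Another universal differential equation*, arXiv:math/0211142.
4. E. Couturier and N. Jacquet, *Construction of a universal ordinary differential equation $C^\infty$ of order 3*, arXiv:1610.09148.
5. R. J. Duffin, *Rubel's universal differential equation*, Proc. Natl. Acad. Sci. USA 78 (1981), 4661–4662.
6. H. Dulac, *Sur les cycles limites*, Bull. Soc. Math. France 51 (1923), 45–188.
7. C. Elsner, *On the approximation of continuous functions by $C^\infty$-solutions of third-order algebraic differential equations*, Math. Nachr. 157 (1992), 235–241.
8. H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero I, II*, Ann. of Math. 79 (1964), 109–326.
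9. Yu. S. Ilyashenko, *Finiteness Theorems for Limit Cycles*, Amer. Math. Soc., 1991.
10. M. Laczkovich and I. Z. Ruzsa, *Elementary and integral-elementary functions*, Illinois J. Math. 44 (2000), no. 1.
11. J. Moser, *Stable and Random Motions in Dynamical Systems*, Princeton Univ. Press, 1973.
12. D. Panazzolo, *Resolution of singularities of real-analytic vector fields in dimension three*, Acta Math. 197 (2006), 167–289.
13. L. A. Rubel, *A universal differential equation*, Bull. Amer. Math. Soc. 4 (1981), 345–349.
14. A. Seidenberg, *Reduction of singularities of the differential equation $A\,dy=B\,dx$*, Amer. J. Math. 90 (1968), 248–269.
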